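\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\textbf{A flux argument for the Gauss map of hypersurfaces with constant $r$-mean curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Impera, Mari and Rigoli gave two integral conditions under which the Gauss map of a complete hypersurface of $\R^{m+1}$ with non-zero constant $r$-mean curvature meets every equator along a divergent sequence. We give a short proof based on the divergence theorem, with no spectral or oscillation theory. Their first condition is treated as stated. The second is treated in a corrected form, with a better constant than their argument yields. We do not prove the second case as printed in their preprint. An example shows that the printed hypothesis does not imply the instability on which their proof rests.
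\end{abstract}

\section{Introduction}

Throughout, $f:M^m\to\R^{m+1}$ is an isometric immersion of a complete manifold, assumed connected, orientable and non compact. We write $r(x)$ for the distance from a point $o\in M$ and $B_r$ for the geodesic ball of radius $r$ about $o$. Let $\nu:M\to\Sph^m$ be the Gauss map and $A=-\di\nu$ the shape operator, with eigenvalues $k_1,\dots,k_m$. The symmetric functions $S_l$ and the mean curvatures $H_l$ are given by
$$
\det(I+tA)=\sum_{l=0}^m S_l\,t^l,\qquad S_l=\binom ml H_l .
$$
Integrals over $\partial B_r$ refer to the $(m-1)$-dimensional Hausdorff measure. We prove the following version of \cite[Theorem 1.1]{IMR}.

\begin{theorem}\label{main}
Let $0\le j\le m-2$ and let $H_{j+1}$ be a non-zero constant. If $j=0$, choose $\nu$ so that $H_1>0$. If $j\ge1$, suppose that $A$ is definite at some point, and choose $\nu$ so that it is positive definite there. Put
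$$
\kappa=\frac{m}{j+1}H_{j+1},\qquad v_l(r)=\int_{\partial B_r}H_l,\qquad w(r)=\int_r^{+\infty}\frac{\di s}{v_j(s)} .
$$
Assume one of the following:
\begin{itemize}
\item[(i)] $w\equiv+\infty$ and $H_1\notin L^1(M)$;
\item[(ii)] $w(r_0)<+\infty$ for some $r_0$, and
$$\liminf_{r\to+\infty}\sqrt{v_1(r)v_j(r)}\;w(r)>\frac1{2\sqrt\kappa}\,;$$
\item[(iii)] $w(r_0)<+\infty$ for some $r_0$, and
$$\limsup_{r\to+\infty}\;w(r)\exp\Big(2\int_{r_0}^r\sqrt{\kappa\,v_1/v_j}\Big)=+\infty .$$
\end{itemize}
Then, for each equator $E\subset\Sph^m$, the set $\nu^{-1}(E)$ contains a divergent sequence.
\end{theorem}

\begin{remark}\label{remj1}
By Lemma \ref{bounds} below, $H_1$ and $H_j$ are positive. When $j=1$, it suffices to assume that the constant $H_2$ is positive and to choose $\nu$ with $H_1>0$.
\end{remark}

\begin{remark}\label{compare}
Condition (i) is that of \cite{IMR}. The second condition printed there is $w(r_0)<+\infty$ together with
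\begin{equation}\label{printed}
\limsup_{r\to+\infty}\sqrt{v_1(r)v_j(r)}\int_r^{+\infty}\frac{\di s}{v_j(s)}>\frac12\left[(j+1)\binom{m+1}{j+2}H_{j+1}\right]^{-1/2}.
\end{equation}
\emph{We do not prove the conclusion under \eqref{printed} read literally.} Neither does the argument in Section 3 of \cite{IMR}, for three reasons.
\begin{itemize}
\item[(a)] It replaces $v_j$ by $\tilde v_j=(m-j)\int_{\partial B_r}S_j=(j+1)\binom m{j+1}v_j$, while the factor $v_1$ remains $\int_{\partial B_r}H_1$.
\item[(b)] It bounds $S_1S_{j+1}-(j+2)S_{j+2}$ from below by $(j+1)\binom{m+1}{j+2}H_1H_{j+1}$. This fails when $A=I$. The correct coefficient is $(j+1)\binom m{j+1}$.
\item[(c)] It uses l'H\^opital's rule to reach the condition
\begin{equation}\label{used}
\limsup_{r\to+\infty}\frac{\int_{r_0}^r\sqrt{v_1/\tilde v_j}}{-\log\int_r^{+\infty}1/\tilde v_j}>\frac12\left[(j+1)\binom{m+1}{j+2}H_{j+1}\right]^{-1/2},
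\end{equation}
and this requires a lower limit in \eqref{printed}. Indeed, multiplying $v_1$ and $v_j$ by a common large factor on a thin set of radii can make the left side of \eqref{printed} infinite without changing that of \eqref{used}.
\end{itemize}
Once these points are repaired, that argument gives case (ii) with $H_{j+1}$ in place of the larger number $\kappa$. Our gain more than makes up for (b). Written with $\tilde v_j$, the threshold in (ii) is $\frac12[m\binom m{j+1}H_{j+1}]^{-1/2}$, and
$$
m\binom m{j+1}>\frac{(j+1)(m+1)}{j+2}\binom m{j+1}=(j+1)\binom{m+1}{j+2}.
$$
Thus (ii) covers \eqref{printed}, with its printed constant, when it is read with $\tilde v_j$ and a lower limit. By the same inequality, (iii) covers \eqref{used}, which is the only consequence of \eqref{printed} used in \cite{IMR}.

These comments concern the preprint. The journal version was followed by an erratum \cite{erratum}, whose text we have not been able to consult, and we claim no priority for the corrections.
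\end{remark}

Let us compare the two proofs. If $\nu$ avoids $E$ outside a compact set, one of its components is a nowhere vanishing solution $u$ of the Jacobi equation $T_ju=0$ there. In \cite{IMR} this is converted into a lower bound for the spectrum. The bound is then contradicted by means of strict domain monotonicity and of a test function, obtained from the existence and oscillation theorems of \cite{BMR} for an ODE with discontinuous coefficients. Here we compute the flux through $\partial B_r$ of one vector field built from $u$, and integrate the resulting inequality. No auxiliary equation has to be solved.

The ingredients are classical. Taking the flux of a Riccati vector field is a device of Noussair and Swanson \cite{NS} for equations in Euclidean domains. The use of the arithmetic--geometric mean inequality on a Riccati equation follows \cite{dCZ,BMR}. The better constant comes from estimating the largest eigenvalue of the Newton tensor instead of its trace, by a computation familiar from Hessian equations (compare \cite{LT}).

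Our second result is not needed for Theorem \ref{main}. It shows that \eqref{printed}, read literally, is compatible with stability at infinity, so the intermediate claim $\lambda_1^{T_j}(M\setminus B_R)<0$ of \cite{IMR} is false under that hypothesis. The tensor $P_2$ is defined in Section 2.

\begin{proposition}\label{example}
There is a complete hypersurface $M^{18}\subset\R^{19}$, with $H_3$ a positive constant and $A$ positive definite at a point, such that for $j=2$
$$
\lim_{r\to+\infty}\sqrt{v_1(r)v_2(r)}\;w(r)=\tfrac12\,[98H_3]^{-1/2},
$$
and such that, for some compact set $K$,
\begin{equation}\label{stable}
\int_M\langle P_2\nabla\phi,\nabla\phi\rangle\ge\int_M\Tr(A^2P_2)\,\phi^2\qquad\text{for all }\phi\in C_c^\infty(M\setminus K).
\end{equation}
\end{proposition}

\begin{remark}
Since $98<3\binom{19}4$, this hypersurface satisfies \eqref{printed}. Its Gauss map does meet every equator at infinity, so we leave the literal statement undecided. For $j=0$, instability at infinity with no growth assumption is the finite index form of a question of do Carmo. It has been settled for $m\le6$ (see \cite{Wang}) and for proper embeddings \cite{Niu}, and to our knowledge it is open in general.
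\end{remark}

\section{Preliminaries}

Apart from the divergence theorem and the coarea formula, the proof of Theorem \ref{main} uses only Newton's inequalities \cite{HLP}: if $p_l$ is the $l$-th elementary symmetric function of $n$ real numbers, divided by $\binom nl$, then $p_{l-1}p_{l+1}\le p_l^2$ for $1\le l\le n-1$. The facts on Newton tensors that we need are essentially standard \cite{Reilly,Ros,BC}, and we include their proofs.

Set $P_0=I$ and $P_l=S_lI-P_{l-1}A$. Fix a principal direction $e_i$, and let $\sigma_l$ be the $l$-th elementary symmetric function of the $m-1$ principal curvatures other than $k_i$. Then
\begin{equation}\label{split}
S_l=\sigma_l+k_i\sigma_{l-1},
\end{equation}
so $P_le_i=\sigma_le_i$ by induction. Summing over $i$ gives $\Tr P_l=(m-l)S_l$ and $\Tr(AP_l)=(l+1)S_{l+1}$. As $P_jA=S_{j+1}I-P_{j+1}$, it follows that
$$
q:=\Tr(A^2P_j)=S_1S_{j+1}-(j+2)S_{j+2}.
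$$
Newton's inequalities with $n=m-1$ read
\begin{equation}\label{newton}
\sigma_l^2-\sigma_{l-1}\sigma_{l+1}\ge\frac m{(l+1)(m-l)}\,\sigma_l^2,\qquad 1\le l\le m-2 .
\end{equation}

\begin{lemma}\label{bounds}
In the setting of Theorem \ref{main}, the functions $H_1,\dots,H_{j+1}$ are positive and, with $b=(j+1)\binom{m-1}j$,
$$
0<P_j\le bH_j\,I,\qquad q\ge b\kappa H_1 .
$$
\end{lemma}

\begin{proof}
The constant $H_{j+1}$ is positive, and the open set $U$ where $P_0,\dots,P_j$ are positive definite is not empty. (In the case of Remark \ref{remj1}, use $S_1^2=|A|^2+2S_2>k_i^2$.) On $U$ we have $H_0,\dots,H_j>0$ by taking traces, so Newton's inequalities give $H_1/H_0\ge H_2/H_1\ge\dots\ge H_{j+2}/H_{j+1}$. Hence, on $\overline U$,
\begin{equation}\label{maclaurin}
H_{j+2}\le H_1H_{j+1},\qquad H_l\ge H_{j+1}^{\,l/(j+1)}>0\quad(0\le l\le j+1).
\end{equation}
At a point of $\partial U$ there would be a principal direction and an index $1\le l\le j$ with $\sigma_l=0<\sigma_{l-1}$. Then $\sigma_{l+1}=S_{l+1}>0$ by \eqref{split}, against \eqref{newton}. Thus $U=M$.

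The bound $P_j\le bH_jI$ is trivial for $j=0$. For $j\ge1$, \eqref{split} and \eqref{newton} give
$$
S_j\sigma_j\ge S_j\sigma_j-S_{j+1}\sigma_{j-1}=\sigma_j^2-\sigma_{j-1}\sigma_{j+1}\ge\frac m{(j+1)(m-j)}\,\sigma_j^2,
$$
that is, $\sigma_j\le bH_j$. Finally, by \eqref{maclaurin},
\begin{align*}
q&=\binom m{j+1}\big(mH_1H_{j+1}-(m-j-1)H_{j+2}\big)\\
&\ge(j+1)\binom m{j+1}H_1H_{j+1}=b\kappa H_1.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{jacobi}
If $S_{j+1}$ is constant and $a\in\R^{m+1}$, then $u=\langle a,\nu\rangle$ satisfies
$$T_ju:=\Div(P_j\nabla u)+qu=0.$$
\end{lemma}

\begin{proof}
By the Codazzi equation, for each tangent vector $Y$,
$$
\langle\Div P_l,Y\rangle=Y(S_l)-\Tr(P_{l-1}\nabla_YA)-\langle\Div P_{l-1},AY\rangle .
$$
The first two terms on the right cancel, as one sees by differentiating $\det(I+tA)$. By induction every $P_l$ is divergence free, and hence so is $P_jA=S_{j+1}I-P_{j+1}$. The tangential part $a^\top$ of $a$ satisfies $\nabla u=-Aa^\top$ and $\nabla a^\top=uA$. Therefore $\Div(P_j\nabla u)=-\Div(P_jAa^\top)=-u\Tr(P_jA^2)$.
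\end{proof}

\section{Proof of Theorem \ref{main}}

Write $E=a^\perp\cap\Sph^m$, and suppose that $u=\langle a,\nu\rangle$ has no zeros outside some compact set. Using a cut-off function, choose a smooth vector field $X$ on $M$ such that, for some large $R$,
$$
X=-\frac{P_j\nabla u}{b\,u}\qquad\text{on }M\setminus B_R .
$$
Lemma \ref{bounds} gives $|P_j\nabla u|^2\le bH_j\langle P_j\nabla u,\nabla u\rangle$. So, by Lemmas \ref{bounds} and \ref{jacobi},
\begin{equation}\label{div}
\Div X=\frac qb+\frac{\langle P_j\nabla u,\nabla u\rangle}{b\,u^2}\ge\kappa H_1+\frac{|X|^2}{H_j}\qquad\text{on }M\setminus \overline{B_R} .
\end{equation}

Let $y(t)=\int_{B_t}\Div X$. By the coarea formula, $y$ is locally absolutely continuous and $y'(t)=\int_{\partial B_t}\Div X$ for a.e.\ $t$. The divergence theorem, applied to the compactly supported Lipschitz field $(t-r)_+X$, gives $\int_0^ty=\int_{B_t}\langle X,\nabla r\rangle$. Differentiating and using the Cauchy--Schwarz inequality, we get
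$$
y(t)^2=\Big(\int_{\partial B_t}\langle X,\nabla r\rangle\Big)^2\le v_j(t)\int_{\partial B_t}\frac{|X|^2}{H_j}\qquad\text{for a.e. }t.
$$
Here $v_j(t)>0$, because $\partial B_t$ separates $M$ and so has positive measure. Integrating \eqref{div} over $\partial B_t$ therefore yields
\begin{equation}\label{riccati}
y'\ge\kappa v_1+\frac{y^2}{v_j}\qquad\text{a.e. on }(R,+\infty).
\end{equation}

Suppose that $H_1\notin L^1(M)$. Then $y\to+\infty$ by \eqref{riccati}, and after increasing $R$ we have $y>0$ on $[R,+\infty)$. Now \eqref{riccati} implies both
$$
\Big(-\frac1y\Big)'\ge\frac1{v_j}\qquad\text{and}\qquad(\log y)'\ge\frac{\kappa v_1}y+\frac y{v_j}\ge2\sqrt{\kappa v_1/v_j}.
$$
Integrate the first over $(r,+\infty)$ and the second over $(R,r)$. For all $r\ge R$,
\begin{equation}\label{final}
w(r)\le\frac1{y(r)}\le\frac1{y(R)}\exp\Big(-2\int_R^r\sqrt{\kappa v_1/v_j}\Big).
\end{equation}

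In case (i), \eqref{final} contradicts $w\equiv+\infty$.

In case (iii), $w\to0$ forces $\int_{r_0}^{+\infty}\sqrt{v_1/v_j}=+\infty$. The square of this integral is at most $w(r_0)\int_MH_1$, so $H_1\notin L^1(M)$. Hence \eqref{final} holds, contradicting (iii).

In case (ii), there is $\theta>1$ such that $2\sqrt{\kappa v_1/v_j}\ge\theta/(v_jw)=-\theta(\log w)'$ for a.e.\ large $r$. The expression in (iii) is then at least a positive multiple of $w^{1-\theta}$, which diverges. So (ii) implies (iii), and the proof is complete.\qed

\section{Proof of Proposition \ref{example}}

The example is a thin tube whose radius nearly solves $-\Delta g=g^2$ on $\R^{16}$. The dimension is chosen in the range where radial solutions of this equation are stable, which goes back to Joseph and Lundgren \cite{JL}.

\medskip\noindent\emph{Construction.} For a positive function $g$ on $\R^{16}$, let
$$M=\{(x,z)\in\R^{16}\times\R^3:\ |z|=g(x)\}.$$
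With $W=\sqrt{1+|Dg|^2}$, the principal curvatures for the inner normal are $1/(gW)$, twice, and the eigenvalues of $-D(Dg/W)$. Put $g(x)=\delta^2G(\delta x)$ and $\varepsilon=\delta^6$. The equation $S_3=1$ becomes
\begin{equation}\label{tube}
S_1(Q)+2\varepsilon\,GW\,S_2(Q)+\varepsilon^2G^2W^2S_3(Q)=G^2W^2,
\end{equation}
where now $W=\sqrt{1+\varepsilon|DG|^2}$, $Q=-D(DG/W)$, and the $S_l(Q)$ are the symmetric functions of the eigenvalues of $Q$.

For $\varepsilon=0$, \eqref{tube} is $-\Delta G=G^2$. Let $G_0$ be its regular radial solution with $G_0(0)=1$. On a small ball about the origin, $\Delta+2G_0$ is invertible under Dirichlet conditions. For small $\varepsilon$, the implicit function theorem gives solutions $G_\varepsilon$ of \eqref{tube} on this ball, with the boundary values of $G_0$ and with $G_\varepsilon\to G_0$ in $C^{2,\alpha}$. They are radial by local uniqueness and smooth by ellipticity. Moreover $D^2G_\varepsilon(0)\to-I/16$, so $A$ is positive definite at the points with $x=0$.

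To continue these solutions, let $s$ be the radial variable and set
$$\xi=s^2G,\qquad\eta=-s^3G',\qquad\zeta=\varepsilon s^{-6}.$$
Then $W^2=1+\zeta\eta^2$, and $s^4Q$ has eigenvalues $\eta/W$, fifteen times, and $-s^4G''/W^3$. Solving \eqref{tube} for $G''$ gives $-s^4G''=\xi^2-15\eta+\zeta F$, where $F(\xi,\eta,\zeta)$ is smooth near the plane $\zeta=0$. In the time $\log s$ we obtain the autonomous system
$$
\dot\xi=2\xi-\eta,\qquad\dot\eta=\xi^2-12\eta+\zeta F,\qquad\dot\zeta=-6\zeta .
$$
The point $(24,48,0)$ is a sink, with eigenvalues $-4,-6,-6$.

Along the orbit of $G_0$ we have $\ddot\xi+10\dot\xi=24\xi-\xi^2$. The energy $\frac12\dot\xi^2-12\xi^2+\frac13\xi^3$ tends to $0$ as $s\to0$ and has derivative $-10\dot\xi^2$, so it is negative. Hence this orbit is bounded, stays in $\{\xi>0\}$, and converges to the sink by LaSalle's principle. Nearby orbits also stay in $\{\xi>0\}$ and converge to the sink. Thus, for a small fixed $\varepsilon>0$, $G_\varepsilon$ extends to a positive solution on $\R^{16}$, and the corresponding $g$ satisfies
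$$
g\sim24s^{-2},\qquad g'=O(s^{-3}),\qquad g''=O(s^{-4})\qquad\text{as }s=|x|\to+\infty .
$$
The hypersurface $M$ is properly embedded, hence complete, and $H_3=1/816$.

\medskip\noindent\emph{Stability.} The metric of $M$ is $\di\rho^2+s^2\langle\,,\rangle_{\Sph^{15}}+g^2\langle\,,\rangle_{\Sph^2}$, where $\rho=\int_0^sW=s+O(1)$. Its volume density is $J=s^{15}g^2$. Two principal curvatures are asymptotic to $1/g$ and the others are $O(s^{-4})$. Therefore
$$
S_1\sim2/g,\qquad S_2\sim g^{-2},\qquad q=S_1-4S_4\sim2/g,
$$
and $P_2\partial_\rho=\sigma\,\partial_\rho$ with $\sigma\sim g^{-2}$. It follows that $\sigma J\sim\rho^{15}$ and $qJ\sim48\rho^{13}$. Since $P_2>0$, we have $\langle P_2\nabla\phi,\nabla\phi\rangle\ge\sigma(\partial_\rho\phi)^2$. For $K$ large, \eqref{stable} now follows by applying Hardy's inequality
$$
\int(\partial_\rho\phi)^2\rho^{15}\,\di\rho\ge49\int\phi^2\rho^{13}\,\di\rho
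$$
along each $\rho$-line.

\medskip\noindent\emph{Growth.} Choose $o$ in $\{x=0\}$, so that $\rho\le r\le\rho+\pi g$. Consider a unit speed minimizing geodesic from $o$, of large length $r$. By conservation of angular momentum, it has no velocity along $\Sph^{15}$, and its projection to the unit sphere $\Sph^2$ has speed $c/g^2$ for a constant $c\ge0$. By minimality this projection has length at most $\pi$. Looking at the last unit of time, we find $c=O(r^{-4})$. Hence $\dot\rho=\sqrt{1-c^2/g^2}=1-O(r^{-4})$ along the whole geodesic.

Thus $|\nabla r-\partial_\rho|\to0$ uniformly at infinity, wherever $r$ is differentiable. For large $r$, then, $\partial B_r$ is a Lipschitz graph over $\Sph^{15}\times\Sph^2$ with area element $(1+o(1))J$. Since $H_1=S_1/18$ and $H_2=S_2/153$, for some $C>0$ we get
$$
v_2\sim Cr^{15},\qquad v_2\,w\sim\frac r{14},\qquad\frac{v_1}{v_2}\sim17g(r)\sim\frac{408}{r^2}.
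$$
Consequently $\sqrt{v_1v_2}\,w\to\sqrt{408}/14=\frac12[98H_3]^{-1/2}$.\qed

\begin{remark}
Each set $M\cap\{|x|=s\}$ is connected and invariant under $-I$, and $\nu$ is odd. So $\nu$ meets every equator on each of these sets, as stated in the Introduction.
\end{remark}

\end{document}
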